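\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[Virtual domination of $3$-manifolds with boundary]{Virtual domination of $3$-manifolds with boundary and the homology of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\begin{abstract}
We determine which compact oriented $3$-manifolds with nonempty boundary virtually dominate all such manifolds, answering a question of H.~Sun. They are exactly the ones whose geometric decomposition has a hyperbolic piece with nonempty totally geodesic boundary, and the dominating maps can always be chosen to have degree one. The maps are built from two homology classes in finite covers. We close with an example and some questions.
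\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, motivation and statement of results}
Let $M$ and $N$ be compact, connected, oriented $3$-manifolds. One says that $M$ {\bf dominates} $N$ if there is a map $(M,\partial M)\to(N,\partial N)$ of nonzero degree, and that $M$ {\bf $1$-dominates} $N$ if there is such a map of degree one. If a finite cover of $M$ has one of these properties, then $M$ has it {\bf virtually}.

For closed manifolds it is known when $M$ virtually dominates every $N$. Gaifullin \cite{Ga} constructed manifolds with this property in all dimensions. Sun \cite{S1} proved that every closed hyperbolic $3$-manifold has it, with maps of degree two, and Liu and Sun \cite{LS} lowered the degree to one. Sun then extended this to closed $3$-manifolds of positive simplicial volume \cite{S2}. He also showed that a cusped hyperbolic $3$-manifold virtually dominates, with degree eight, every $3$-manifold whose boundary is a nonempty union of tori \cite{S3}.

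A manifold bounded by tori cannot dominate one with boundary of higher genus, and in \cite{S3} Sun asks what happens in general.

\begin{quest}\label{q:sun}
Which compact oriented $3$-manifolds with nonempty boundary virtually dominate all compact oriented $3$-manifolds with nonempty boundary?
\end{quest}

To our knowledge, no manifold was known to have this property. The proofs in \cite{S1,LS,S2,S3} use the good pants of Kahn and Markovi\'c \cite{KM}, and so depend on mixing of the frame flow of a complete manifold of finite volume. This tool is not available in the presence of boundary of higher genus. There is also a topological difficulty: a finite cover usually has many boundary components, and every one of them has to be sent into $\partial N$.

To state the answer, we recall the geometric decomposition of $M$ (see \cite{JS,Jo,Mo}). First cut $M$ along spheres and disks, and cap off spheres, to obtain irreducible manifolds with incompressible boundary. Cut these along their canonical tori. Finally, cut each piece which has boundary of genus at least two along its canonical annuli. Each remaining piece is Seifert fibered, or an $I$-bundle, or a hyperbolic manifold of finite volume with possibly empty totally geodesic boundary, whose cusps correspond to its tori and cutting annuli. We call a piece of the last kind a {\bf geodesic piece} if its geodesic boundary is nonempty.

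\begin{thm}\label{t:main}
Let $M$ be a compact, connected, oriented $3$-manifold with nonempty boundary. The following are equivalent:
\begin{enumerate}
\item $M$ has a geodesic piece.
\item $M$ virtually $1$-dominates every compact, connected, oriented $3$-manifold with nonempty boundary.
\item $M$ virtually dominates every such manifold.
\end{enumerate}
\end{thm}

Most of the work goes into a special case. We call $M$ {\bf simple} if it is irreducible, has incompressible boundary, contains no essential torus or annulus, and has a boundary component of genus at least two. For example, every compact hyperbolic $3$-manifold with nonempty totally geodesic boundary is simple.

\begin{thm}\label{t:simple}
Let $M$ be simple and let $N$ be a compact, connected, oriented $3$-manifold with nonempty boundary. There are a finite cover $M'\to M$ and a map $(M',\partial M')\to(N,\partial N)$ of degree one which is constant on each torus in $\partial M'$.
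\end{thm}

Every three-dimensional integral homology class of a pair of spaces is represented by an oriented $3$-manifold with boundary. We therefore obtain a relative version of Gaifullin's realization theorem in dimension three, with no multiplicity:

\begin{cor}
Suppose that $M$ has a geodesic piece. Let $Y$ be a path connected space and let $Y_0\subset Y$ be nonempty. Every class in $H_3(Y,Y_0;\bZ)$ is the image of $[M',\partial M']$ under a map of pairs, for some finite cover $M'$ of $M$.
\end{cor}

The proof of Theorem \ref{t:simple} uses twice the fact that an essential loop becomes homologically nontrivial in a finite cover. The first use gives a surface with boundary on $\partial M$. The second gives a surface whose boundary runs alternately along $\partial M$ and along the first surface. We then encode a triangulation of $N$ in a finite cover of this configuration, label the surfaces by elements of $\pi_1(N)$, and define a homomorphism by reading the labels along loops.

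Several ingredients come from earlier work. The plan of embedding an immersed $2$-complex in a finite cover is Sun's \cite{S1}. A spin obstruction separates degree two from degree one in \cite{LS}, as it does in Lemma \ref{l:parity} below. Proposition \ref{p:comb} is a combination theorem of the kind proved in \cite{Gi,BC,MP}, and its proof uses projections as in \cite{BBF}. The closing up of unwanted boundary curves in Lemma \ref{l:cap} is modeled on the tubing construction of \cite{FF,CLR}.

\section{Generalities on finite covers and essential surfaces}
All manifolds are oriented. Covering spaces are allowed to be disconnected during our constructions.

By Thurston's hyperbolization theorem \cite{Mo}, the universal cover $\wt M$ of a simple manifold is the complement in $\bH^3$ of a family of open half-spaces and horoballs, whose mutual distances are bounded below. We call the components of $\partial\wt M$ {\bf boundary planes}. A nontrivial element of $\pi_1(M)$ stabilizes at most one of them. For a boundary plane $P$, let $\pi_P\colon\wt M\to P$ be the nearest point projection to the half-space or horoball bounded by $P$. Distances are measured in $\bH^3$. There is a constant $\theta>0$ such that for distinct boundary planes $P,Q$ and all $x\in\wt M$,
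\begin{gather}
\operatorname{diam}\pi_P(Q)\leq\theta,\label{e:diam}\\
d(\pi_Q(x),\pi_Q(P))>\theta\ \Longrightarrow\ d(\pi_P(x),\pi_P(Q))\leq\theta.\label{e:behr}
\end{gather}
For (\ref{e:behr}), note that the geodesic from $x$ to $\pi_P(x)$ then passes close to $Q$, and all of it projects to $\pi_P(x)$.

We will use the following known facts.
\begin{enumerate}
\item[(F1)] A finitely generated Kleinian group is subgroup separable. Each element of infinite order has a power which is nonzero in the rational homology of some finite index subgroup. These are theorems of Agol and Wise \cite{A,W}; see \cite{AFW}. By Scott's criterion \cite{Sc}, if a compact complex has such a fundamental group, then a compact connected subcomplex of any cover embeds in a finite cover, compatibly with the projections.
\item[(F2)] A finitely generated subgroup of a closed surface group is separable and is a retract of a finite index subgroup \cite{Sc,LR}. Hence a compact connected $\pi_1$-injective subsurface of any cover of a closed surface embeds in a finite cover, injectively on $H_1$.
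\item[(F3)] Let $F$ be a compact connected surface of positive genus. Suppose we are given a cover of degree $d$ of each boundary circle. If the product of the signs of their monodromies is $+1$, then these covers extend to a cover of $F$ (cf. \cite{N}). This holds because every even permutation is a commutator.
\end{enumerate}

A properly embedded surface in $M$ is {\bf essential} if it is incompressible and boundary incompressible. A lift of such a surface to $\wt M$ is simply connected and meets each boundary plane in at most one line.

\begin{lemma}\label{l:surface}
Let $M$ be simple and let $\delta$ be an essential loop in $\partial M$. Some finite cover $M'$ contains a connected essential surface $A$ with $\chi(A)<0$ such that:
\begin{enumerate}
\item $\partial A$ has nonzero algebraic intersection number with an elevation of $\delta$;
\item every loop in $A$ which is homotopic into $\partial M'$ is homotopic in $A$ into $\partial A$.
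\end{enumerate}
\end{lemma}
\begin{proof}
By (F1), an elevation of $\delta$ is nonzero in $H_1(M';\bQ)$ for some $M'$. By duality there are connected, oriented, properly embedded surfaces satisfying (1). None is a disk or an annulus, since $M'$ is simple. Choose one with $\chi(A)$ maximal, and subject to this with as many boundary circles as possible. Capping a trivial boundary circle, compressing and boundary compressing all preserve $[\partial A]\in H_1(\partial M')$, and all produce components of larger Euler characteristic. So $A$ is essential.

Suppose (2) fails. Choose a nonperipheral loop in $A$ and a homotopy of it into $\partial M'$ which crosses $A$ in as few curves as possible. Since $A$ is essential, none of these curves is an arc or a trivial circle. There are no essential circles either. If the first one were nonperipheral in $A$, we could start the homotopy there. If it were peripheral, we could finish the homotopy along a parallel copy of $A$.

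Thus the homotopy lies in $M'$ cut along $A$, and runs from a copy of $A$ to $\partial M'\setminus\partial A$. By the enclosing theorem \cite{JS,Jo} it can be deformed into a Seifert pair or a product $F\times I$ which meets both of these surfaces. In the second case $F$ is not all of $A$, since the boundary lines of a lift of $A$ do not all lie in one boundary plane. In both cases we obtain an embedded annulus from a nonperipheral simple closed curve $c\subset A$ to $\partial M'$.

Cut $A$ along $c$ and attach two copies of this annulus. This preserves $\chi(A)$ and $[\partial A]$. If $c$ separates $A$, both new components have larger Euler characteristic. Otherwise the new surface is connected and has more boundary circles. Either outcome contradicts the choice of $A$.
\end{proof}

\section{Assembling surfaces along the boundary}
Let $M$ be simple. A {\bf connector} in $M$ is either a connected essential surface $A$ with $\chi(A)<0$ and nonempty boundary in a finite cover of $M$, or a geodesic arc $A$ perpendicular to $\partial M$ at both ends.

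An {\bf assembly} of $A$ is a complex $Z$ mapping to $M$, made from finitely many finite covers of $A$ and finitely many connected covers, possibly infinite, of components of $\partial M$. Each boundary component of a piece of the first kind is glued by an embedding into a piece of the second kind, compatibly with the maps to $M$. The images are required to be disjoint, and are called the {\bf attaching sets}.

A family of disjoint curves or points in a cover of $\partial M$ is {\bf $R$-separated} if, in the boundary plane covering each component, distinct components of its preimage are at least $R$ apart. This property passes to covers and to subfamilies. An assembly is $R$-separated if its attaching sets are.

The universal cover of a connected assembly is a tree $\mathcal T$ of boundary planes and lifts of $A$. If $P$ is a plane in $\mathcal T$, a {\bf branch} at $P$ is the image in $\wt M$ of the union of the pieces in one component of $\mathcal T\setminus P$.

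\begin{prop}\label{p:comb}
Given $A$ and $L\geq0$, there is $R$ such that the following holds for every connected $R$-separated assembly $Z$ of $A$. Distinct branches at a plane $P$ have images under $\pi_P$ which are more than $\theta+L$ apart. Consequently $\wt Z\to\wt M$ is injective, so $\pi_1(Z)$ injects into $\pi_1(M)$ and $Z$ embeds in $\wt M/\pi_1(Z)$.
\end{prop}
\begin{proof}
Let $W$ be a lift of $A$ meeting a boundary plane $P$. We first show that $\pi_P(W)$ lies in a bounded neighborhood of $W\cap P$. This is clear for an arc. For a surface, the subgroup $H\cong\pi_1(A)$ acting on $W$ is geometrically finite by a theorem of Thurston \cite{Mo}. The group $H\cap\Stab(P)$ is cyclic, since it preserves the line $W\cap P$.

Suppose $P$ is geodesic. By \cite{SS}, the limit sets of $H$ and $\Stab(P)$ meet only in the two endpoints of this line. The closure of $W$ in the closed ball, with these two points removed, is cocompact under the cyclic group, and $\pi_P$ is continuous on it. This gives the bound. If $P$ is a horosphere centered at $\infty$, then $\infty$ is a bounded parabolic point of $H$ of rank one, so $W$ lies in a vertical slab along $W\cap P$. This gives the bound again.

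By (\ref{e:diam}), there is therefore a constant $D$ such that $W$ and all the other planes meeting $W$ project into the $D$-neighborhood of $W\cap P$. Put $R=2D+4\theta+L$.

We claim that each point $x$ in the branch at $P$ through $W$ projects into the $(D+\theta)$-neighborhood of $W\cap P$. We use induction on distance in $\mathcal T$. We may assume that $x$ lies beyond a plane $Q\neq P$ adjacent to $W$, in the branch at $Q$ through some $W'\neq W$. By induction $\pi_Q(x)$ is within $D+\theta$ of $W'\cap Q$, while $\pi_Q(P)$ is within $D$ of $W\cap Q$. These are more than $\theta$ apart. By (\ref{e:behr}), $\pi_P(x)$ is within $\theta$ of $\pi_P(Q)$. This proves the claim, and the first assertion follows.

Two pieces separated by a plane in $\mathcal T$ therefore have disjoint images. Two planes adjacent to the same $W$ are distinct, and they meet $W$ only along the attaching sets. Hence $\wt Z\to\wt M$ is injective.
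\end{proof}

\begin{lemma}\label{l:cap}
Let $E$ be simple, let $\mathcal C$ be a finite family of disjoint essential simple closed curves in $\partial E$, and let $\delta\in\mathcal C$. There are a loop $\gamma$ in $\partial E$ and a constant $R'$ with the following properties.
\begin{enumerate}
\item The loop $\gamma$ crosses $\delta$, is cut by $\mathcal C$ into essential arcs, and lifts to an embedded line in a boundary plane.
\item Let $S$ be a cover, with finitely many components, of the component of $\partial E$ containing $\gamma$. Let $\gamma_1,\gamma_1',\ldots,\gamma_k,\gamma_k'$ be an $R'$-separated family of simple closed curves in $S$, all lifts of one power $\gamma^d$. Then $S$ is a union of boundary components of a cover of $E$ which contains disjoint, compact, oriented, properly embedded surfaces $B_i$ with $\partial B_i=\gamma_i-\gamma_i'$.
\end{enumerate}
\end{lemma}
\begin{proof}
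Let $B$ be the surface given by Lemma \ref{l:surface} for $\delta$, with $\partial B$ in minimal position with respect to the preimage of $\mathcal C$. Let $\gamma$ be the image of a component of $\partial B$ which crosses an elevation of $\delta$. Then (1) holds. Let $R'$ be given by Proposition \ref{p:comb} for $B$.

Choose a finite cover $B'$ of $B$ with a boundary circle mapping to $\gamma^d$. For each $i$, attach two copies of $B'$ to $S$, along $\gamma_i$ and $\gamma_i'$. Let $c$ be any other boundary circle of $B'$. By (F2), $c$ lifts to a simple, nonseparating, $R'$-separated curve in a finite cover of a component of $\partial E$. In the double cover dual to this curve, its two lifts $c_1,c_2$ satisfy $c_1-c_2=\partial F_c$ for a subsurface $F_c$. For each $i$ and $c$, take a new copy of this double cover and attach the two copies of $B'$ to it along $c_1$ and $c_2$.

The result is an $R'$-separated assembly, so it embeds in a cover of $E$. Let $B_i$ be the union of the two copies of $B'$, oppositely oriented, with the surfaces $F_c$ pushed into the interior.
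\end{proof}

\section{A necklace of surfaces}\label{s:necklace}
Let $M$ be simple. The constructions of this section do not involve the target $N$. After passing to a finite cover, we may assume that $M$ contains a surface $A$ as in Lemma \ref{l:surface}, with a boundary circle on a component of $\partial M$ of genus at least two. Let $R$ be given by Proposition \ref{p:comb}.

Using (F2), attach each boundary circle of $A$ to its own finite cover of a component of $\partial M$, so as to form a compact $R$-separated assembly $X_1$. Then $H=\pi_1(X_1)$ is a geometrically finite, separable subgroup of $\pi_1(M)$. Hruska and Wise \cite{HW} showed that a separable relatively quasiconvex subgroup is relatively malnormal in a subgroup of finite index. Together with (F1), this gives a finite cover $M_1$ in which $X_1$ embeds and such that $H\cap gHg^{-1}$ is trivial or parabolic for all $g\in\pi_1(M_1)\setminus H$.

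Let $U$ be a regular neighborhood of $X_1$ in $M_1$. Its frontier consists of two copies of $A$ and of the closed surfaces of $X_1$ cut along $\partial A$. Let $\mathcal C$ be the family of curves along which these parts meet.

\begin{lemma}\label{l:complement}
Each component $E$ of the closure of $M_1\setminus U$ is simple.
\end{lemma}
\begin{proof}
An essential loop in the frontier of $U$ can be homotoped either into one of its parts, or so that $\mathcal C$ cuts it into essential arcs. In the second case its lift follows a path without backtracking in the tree $\mathcal T$ of $\wt X_1$. Hence the frontier is incompressible, and $E$ is irreducible with incompressible boundary.

Each frontier component contains a copy of $A$, so it has genus at least two. A subgroup $\bZ^2<\pi_1(E)$ stabilizes a horosphere. This horosphere lies in $\partial\wt E$, since otherwise the subgroup would stabilize the frontier component separating it from $\wt E$. So $E$ is atoroidal.

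We claim that if $1\neq g\in H$ stabilizes a boundary plane $Q$, then $Q$ belongs to $\mathcal T$. If $g$ fixes a vertex of $\mathcal T$, then by Lemma \ref{l:surface}(2) it stabilizes a plane of $\mathcal T$, which must be $Q$. Otherwise let $P$ be a plane on the axis of $g$ in $\mathcal T$, and let $x\in P$. The points $g^nx$ and $g^{-n}x$ lie in different branches at $P$, and they converge to ideal points of $Q\neq P$. This contradicts Proposition \ref{p:comb} and (\ref{e:diam}), and proves the claim.

An essential annulus in $E$ would give an element $g\neq1$ stabilizing two components of $\partial\wt E$. Each of these is either a boundary plane lying in no translate of $\wt U$, or part of the frontier of a translate of $\wt U$. Different components belong to different translates, because they separate $\wt M$. The element $g$ cannot stabilize two boundary planes. By the claim, it cannot stabilize a translate and a plane outside it. If it stabilized two translates, it would be parabolic, and by the claim both translates would contain its horosphere. But distinct translates are disjoint.
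\end{proof}

Let $\delta\in\mathcal C$ be a curve adjacent to a closed surface of genus at least two. Apply Lemma \ref{l:cap} to the component $E$ containing $\delta$, to obtain $\gamma$ and $R'$. By (F1), every sufficiently deep finite regular cover $X_2\to X_1$, with corresponding cover $U_2\to U$, has the following properties:
\begin{itemize}
\item an elevation $\gamma_2$ of $\gamma$ to the frontier of $U_2$ is simple and $R'$-separated, and has degree at least two over $\gamma$;
\item each arc into which the preimage of $\mathcal C$ cuts $\gamma_2$ joins two different attaching circles of $X_2$;
\item the covers of $A$ in $X_2$ have positive genus, and the closed surfaces in $X_2$ are tori or have genus at least three.
\end{itemize}
The second property uses that the arcs are essential and that cyclic subgroups are separable.

Project $\gamma_2$ to $X_2$. Its arcs lie alternately in closed surfaces and in covers of $A$. For each arc, take a separate copy of the surface containing it, and glue consecutive copies along the circle where their arcs meet. We obtain closed surfaces $S_1,\ldots,S_n$ and covers $A_1,\ldots,A_n$ of $A$, indexed modulo $n$. The surface $A_i$ is attached along circles $a_i\subset S_i$ and $a_i'\subset S_{i+1}$. The curve $\gamma_2$ becomes a simple loop $\lambda$, made of arcs
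\[
r_i\subset S_i\ \text{ from } a_{i-1}' \text{ to } a_i,\qquad \alpha_i\subset A_i\ \text{ from } a_i \text{ to } a_i'.
\]
To each remaining boundary circle of each $A_i$, attach a separate copy of the adjacent closed surface of $X_2$. We call these the {\bf spare surfaces}.

Using (F2), replace the closed surfaces by finite covers to which their curves and arcs lift homeomorphically, so that two further conditions hold. First, the circle on each spare surface is nonseparating. Second, if $S_i$ is not a torus, then $a_{i-1}'$ and $a_i$ are independent in $H_1(S_i)$. This is possible because a neighborhood of $a_{i-1}'\cup r_i\cup a_i$ is an incompressible pair of pants. Cutting $S_i$ along this graph then gives a connected surface $C_i$ of positive genus with three boundary circles.

We call the resulting complex $X$ the {\bf necklace}. Since $\gamma$ crosses $\delta$ and $\gamma_2$ has degree at least two, we may number the surfaces so that $S_1$ and $S_m$ are not tori, for some $1<m\leq n$.

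The curve $\gamma_2$ runs along one side of $A_i$, which we call the {\bf front}. The arcs $r_i$ and $r_{i+1}$ meet $A_i$ from the front. The two sides of $\gamma_2$ in the frontier give each $r_i$ and $\alpha_i$ a positive and a negative side. Orient $a_i$ and $a_i'$ so that they leave $\lambda$ on the positive side and return on the negative side.

\begin{lemma}\label{l:realize}
Let $Z\to X$ be a finite cover which is trivial over $\lambda$, with lifts $\lambda_v$ indexed by $v\in\Omega$. Choose disjoint pairs $\{v,v'\}\subset\Omega$. Then $Z$ embeds in a finite cover $M'$ of $M$, with its closed surfaces as components of $\partial M'$. Moreover $M'$ contains disjoint, compact, oriented surfaces $B_{vv'}$ with $\partial B_{vv'}=\lambda_v-\lambda_{v'}$, whose interiors miss $Z\cup\partial M'$.
\end{lemma}
\begin{proof}
The complex $Z$ is an $R$-separated assembly of $A$, and its map to $M$ factors through $X_2$. By Proposition \ref{p:comb}, it embeds in a cover $\widehat U$ of $U_2$. The loops $\lambda_v$ push off to distinct lifts of $\gamma_2$ in the frontier of $\widehat U$, and these form an $R'$-separated family. Let $S$ be the union of the frontier components containing them. Glue to $\widehat U$, along $S$, the cover of $E$ given by Lemma \ref{l:cap}. Extend the surfaces given by that lemma to $Z$ by annuli.

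Complete this manifold to a cover of $M_1$ as follows. To each unused frontier component $F$, attach the missing side of the cover of $M_1$ corresponding to $\pi_1(F)$. The union of $Z$ and the $B_{vv'}$ is a compact subcomplex of the resulting cover, and we apply (F1) to its components.
\end{proof}

\section{Encoding a triangulation by permutations}\label{s:encode}
Fix $N$ as in Theorem \ref{t:simple}. Take a smooth triangulation in which $\partial N$ is a full subcomplex, and let $K$ be its barycentric subdivision. Order the vertices of each simplex of $K$ by the dimensions of the simplices of which they are barycenters. A simplex of $K$ is {\bf interior} if it does not lie in $\partial N$.

We define a finite set $\Omega$ of {\bf sheets}, with four functions $u^-,u^+,x,y$ from $\Omega$ to the vertices of $K$. It is the disjoint union of sets $\Omega(\Delta,T)$, where $\Delta$ is a tetrahedron and $T$ is a face of $\Delta$, oriented as part of $\partial\Delta$. On $\Omega(\Delta,T)$ all four functions take values in $T$.

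The set $\Omega(\Delta,T)$ contains three {\bf main sheets}, one for each directed edge $e$ of $\partial T$. For this sheet, $e$ runs from $u^-$ to $u^+$, and
\[
x=\min T,\qquad y=\min e.
\]
It also contains {\bf idle sheets}, on which $u^-=u^+$. We choose them so that:
\begin{itemize}
\item[(B)] For all vertices $w,u$ of $T$, the number of sheets in $\Omega(\Delta,T)$ with $(x,u^+)=(w,u)$ is at least two, and is symmetric in $w$ and $u$. The same holds for $(y,u^+)$.
\end{itemize}
This is possible because an idle sheet with $x=w$ and $y=u^\pm=u\neq w$ changes only one off-diagonal count, and similarly with $x$ and $y$ exchanged.

We partition $\Omega$ into {\bf parts} in two ways, and give each part a {\bf carrier} in $K$. In the first partition, each interior triangle $T$ is the carrier of the union of the two sets $\Omega(\Delta,T)$, and all remaining sheets form one part with carrier $\partial N$. In the second partition, each tetrahedron $\Delta$ is the carrier of the union of the four sets $\Omega(\Delta,T)$.

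A quadruple $(\rho_1,\kappa_1,\rho_2,\kappa_2)$ of permutations of $\Omega$ is {\bf admissible} if, for $i=1,2$, the permutations $\rho_i$ and $\kappa_i$ preserve each part of the $i$th partition, and
\[
x\circ\rho_i=x,\qquad y\circ\kappa_i=y,\qquad u^-\circ\rho_i=u^-\circ\kappa_i=u^+.
\]
Write $\eps(\sigma\mid\cdot\,)\in\bZ/2$ for the parity of a permutation $\sigma$ on an invariant set. For an admissible quadruple, put
\[
\eps_x(w,u)=\eps(\rho_2^{-1}\rho_1\mid x=w,\,u^+=u),\qquad \eps_y(w,u)=\eps(\kappa_2^{-1}\kappa_1\mid y=w,\,u^+=u).
\]
For a part $\mathcal P$ of the $i$th partition and a vertex $z$, put
\[
b_{\mathcal P}(z)=\eps(\rho_i\mid \mathcal P,\,x=z)+\eps(\kappa_i\mid \mathcal P,\,y=z)+\eps(\rho_i^{-1}\kappa_i\mid \mathcal P,\,u^+=z).
\]
These parities will be the obstructions to applying (F3).

\begin{lemma}\label{l:parity}
There is an admissible quadruple for which $\eps_x$, $\eps_y$ and all the $b_{\mathcal P}$ vanish.
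\end{lemma}
\begin{proof}
We work modulo two. Regard $b_{\mathcal P}$ as a $0$-chain on $K$, and define a $1$-chain
\[
c=\sum_{w\neq u}\big(\eps_x(w,u)+\eps_y(w,u)\big)\,\{w,u\},
\]
the sum being over ordered pairs. Each of the four permutations restricts to a bijection $\{u^+=z\}\to\{u^-=z\}$. Comparing their signs, we see that $\sum_{\mathcal P}b_{\mathcal P}(z)$, summed over the parts of both partitions, equals
\[
\eps(\rho_2^{-1}\rho_1\mid x=z)+\eps(\kappa_2^{-1}\kappa_1\mid y=z)+\eps(\rho_2^{-1}\rho_1\mid u^+=z)+\eps(\kappa_2^{-1}\kappa_1\mid u^+=z).
\]
In other words, every admissible quadruple satisfies
\begin{equation}\label{e:cycle}
\partial c=\sum_{\mathcal P}b_{\mathcal P}.
\end{equation}

Let $\mathcal P$ be a part of the $i$th partition, and let $w,u$ be equal or adjacent vertices of its carrier. By (B), $\mathcal P$ contains two sheets with $(x,u^+)=(w,u)$. Precomposing $\rho_i$ with their transposition preserves admissibility. It changes $\eps_x(w,u)$, adds $w+u$ to $b_{\mathcal P}$, and changes no other parity. The same can be done with $\kappa_i$ and $y$. We call these operations {\bf moves} in $\mathcal P$ along $\{w,u\}$.

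We begin with the following quadruple, which fixes all idle sheets. On main sheets, $\rho_1=\rho_2$ passes to the next edge of $\partial T$. The involution $\kappa_2$ reverses $e$ and passes to the other face of $\Delta$ containing it. The involution $\kappa_1$ reverses $e$ and passes to the other tetrahedron containing $T$ if $T$ is interior, and to the adjacent boundary triangle otherwise.

We compute its parities. Clearly $\eps_x=0$. For an interior edge with vertices $w<u$, the permutation $\kappa_2^{-1}\kappa_1$ acts on the main sheets with $e=(w,u)$ as one cycle. Its length is the number of tetrahedra around the edge, which is even in a barycentric subdivision. Hence $\eps_y(w,u)=1$, while $\eps_y(u,w)=0$. So, outside $\partial N$, the chain $c$ is the sum of all interior edges.

Let $\mathcal P$ have a tetrahedron with vertices $z_0<z_1<z_2<z_3$ as its carrier. The first and third terms of $b_{\mathcal P}(z)$ come from $3$-cycles. The second counts the edges whose least vertex is $z$. So $b_{\mathcal P}=z_0+z_2$. If the carrier is an interior triangle with vertices $z_0<z_1<z_2$, the first two terms have the same description and the third is $1$ at every vertex. Again $b_{\mathcal P}=z_0+z_2$.

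In each of these parts, make one move along $\{z_0,z_2\}$. An interior edge plays this role for either none or all of the tetrahedra around it. If it joins barycenters of simplices of dimensions $i<j$, it plays this role for $2^{j-i}-2$ triangles. These numbers are even. So $c$ is unchanged outside $\partial N$, and now $b_{\mathcal P}=0$ except perhaps for the boundary part.

By Whitney's theorem \cite{HT}, the sum of all edges in the barycentric subdivision of a closed $3$-manifold is a cycle dual to $w_2$. This class vanishes for orientable $3$-manifolds. Applying this to the double of $N$, we find that $c$ is a sum of boundaries of triangles and of edges in $\partial N$. The boundary of a triangle can be removed from $c$ by three moves in one tetrahedron, without changing any $b_{\mathcal P}$. The edges in $\partial N$ can be removed by moves in the boundary part. Now $c=0$, so by (\ref{e:cycle}) all the $b_{\mathcal P}$ vanish.

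Finally, each edge of $K$ now has an even number of nonzero values among its four parities $\eps_x,\eps_y$. Remove them by moves in a single tetrahedron. Remove the nonzero values of $\eps_x(w,w)$ and $\eps_y(w,w)$ by one move each. These steps leave the $b_{\mathcal P}$ unchanged.
\end{proof}

\section{Maps of degree one from covers of simple manifolds}
\begin{proof}[Proof of Theorem \ref{t:simple}]
We may replace $N$ by a manifold which $1$-dominates it. By boundary connected sums with solid tori, we remove the spheres in $\partial N$. By \cite{My}, $N$ then contains a knot whose exterior is irreducible with incompressible boundary. Replace a neighborhood of this knot by a trefoil exterior, which maps to the solid torus with degree one. Thus we may assume that $N$ is aspherical.

Join a basepoint to each vertex of $K$ by a path. Each ordered pair of vertices of a simplex then determines an element $g(w,u)\in\pi_1(N)$, and $g(w,u)g(u,z)=g(w,z)$ whenever $w,u,z$ lie in one simplex.

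\medskip\noindent\emph{A labeled cover of the necklace.}
Take $\Omega$ and the permutations of Lemma \ref{l:parity}. We construct a cover $Z\to X$ which is $\lambda\times\Omega$ over $\lambda$. The monodromy along $a_1$ is $\rho_1$, and along $a_n'$ it is $\kappa_1$. Along every other circle $a_i$ or $a_i'$, it is $\rho_2$ if $i<m$ and $\kappa_2$ if $i\geq m$. So the two circles on $S_1$ have monodromies $\kappa_1,\rho_1$, the two on $S_m$ have $\rho_2,\kappa_2$, and the two on any other $S_i$ have equal monodromy. Put $w_i=x$ for $i<m$ and $w_i=y$ for $i\geq m$. We now extend the cover over each surface of $X$, labeling its regions as we go.

\emph{The surfaces $A_i$.} Label the two sides of the lift of $\alpha_i$ on the sheet $v$ by the pairs $(w_i(v),u^{\pm}(v))$. Cutting $A_i$ along $\alpha_i$ gives a connected surface of positive genus, one of whose boundary circles is made of $a_i$, $a_i'$ and the two sides of $\alpha_i$. By admissibility, the label is constant along each elevation of this circle. The monodromy on the elevations with a given label is even, because $\eps_x=\eps_y=0$. By (F3), these elevations bound a cover which is trivial over the other boundary circles. Give this cover the same label.

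\emph{The spare surfaces.} Each lift of a circle on a spare surface now has a label $(w,u)$, and by (B) the labels $(w,u)$ and $(u,w)$ occur equally often. For $w\neq u$, pair these lifts off, and attach each pair to a copy of the double cover dual to the circle. Label its two regions $w$ and $u$, so that a circle labeled $(w,u)$ has $w$ behind it and $u$ in front. To each lift labeled $(w,w)$, attach a copy of the spare surface, labeled $w$.

\emph{The surfaces $S_i$ other than tori.} Use the first partition of $\Omega$ if $i=1$, and the second otherwise. The three boundary circles of $C_i$ are the back of $a_{i-1}'$, the back of $a_i$, and a circle made of the two fronts and the two sides of $r_i$. Label the elevations of the first two by the values of $w_{i-1}$ and $w_i$. Label the two sides of the lift of $r_i$ on the sheet $v$ by $u^\pm(v)$; by admissibility this labels the elevations of the third circle.

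Fix a part $\mathcal P$ and a vertex $z$. By (B), the elevations in $\mathcal P$ with label $z$ have the same total degree over each of the three circles. The sum of the three parities is $b_{\mathcal P}(z)=0$ if $i$ is $1$ or $m$. For other $i$ it is also zero, because two of the monodromies coincide and the third is trivial. By (F3), these elevations bound a cover of $C_i$, which we label $z$. Each component of the resulting cover of $S_i$ involves only one part.

\emph{The tori $S_i$.} Here $w_{i-1}=w_i$, and the two parallel circles have the same monodromy. Extend the cover so that it is trivial over a simple loop which contains $r_i$ and crosses each circle once. Label the disks in front by $u^\pm$ and the annuli behind by $w_i$, as in the previous case. Again each component involves only one part of the second partition.

\medskip\noindent\emph{The homomorphism.}
Pair each main sheet $v$ with a main sheet $v'$ having the reversed edge, and apply Lemma \ref{l:realize}. Let $\mathcal W\subset M'$ be the union of the surfaces $B_{vv'}$ and of the covers of the $A_i$. To a loop transverse to $\mathcal W$, assign the product of the following elements, in the order in which the crossings occur:
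\begin{itemize}
\item $g(w,u)$ for crossing a region labeled $(w,u)$ from back to front;
\item $g(u^-(v),u^+(v))$ for crossing $B_{vv'}$ in the direction which points to the positive side along $\lambda_v$;
\item the inverses of these for the opposite crossings.
\end{itemize}
The second rule is symmetric in $v$ and $v'$, since $\partial B_{vv'}=\lambda_v-\lambda_{v'}$ and the two edges are reversed.

The complex $\mathcal W$ is a properly embedded surface except along the lifts of the $\alpha_i$, which are disjoint properly embedded arcs. A small circle around such an arc reads
\[
g(w_i,u^-)\,g(u^-,u^+)\,g(w_i,u^+)^{-1}=1.
\]
On an idle sheet the middle factor is absent and $u^-=u^+$. So we have defined a homomorphism $h$ from the fundamental group of each component of $M'$ to $\pi_1(N)$.

\medskip\noindent\emph{The boundary.}
A component of $\partial M'$ which is not in $Z$ misses $\mathcal W$, so $h$ is trivial on it. On a closed surface $S\subset Z$, the complex $\mathcal W$ traces a trivalent graph, possibly with circle components. Its complementary regions are labeled by vertices of $K$, and crossing from a region labeled $z$ to one labeled $z'$ contributes $g(z,z')$. Hence, up to conjugacy, $h$ is induced on $S$ by the dual map $f_S\colon S\to K$. This map sends each region to its label, strips along the graph to edges of $K$, and a small triangle around each vertex of the graph to a possibly degenerate triangle of $K$.

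Suppose $S$ is not one of the surfaces over $S_1$ belonging to the boundary part. Then $f_S$ has image in one simplex, so $h$ is trivial on $S$. This applies to all tori.

The remaining surfaces map into $\partial N$. Each sheet of the boundary part contributes two triangles, with images $(x,u^-,u^+)$ and $(y,u^-,u^+)$. The second is always degenerate. The first is nondegenerate only for the main sheet whose edge is opposite to $\min T$. So each triangle $T$ of $\partial N$ is covered exactly once. The sign is the same for all $T$, and depends only on the choice of the positive side of $\lambda$.

Since $N$ is aspherical, $h$ is induced by a map $M'\to N$. We may homotope it to equal $f_S$ on these last surfaces, and to be constant with value in $\partial N$ on every other boundary component. On one component of $M'$, this map of pairs has degree $\pm1$. If the sign is negative, we repeat the construction with the orientation of $N$ reversed.
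\end{proof}

\section{Annuli, tori and the general case}
By \cite{My}, some graph in $S^3$ has a simple exterior $N_0$ with connected boundary of genus two. Fix $p\in\partial N_0$ and put $\Pi=\pi_1(N_0,p)$. Since $H_1(N_0)$ is generated by meridians,
\begin{equation}\label{e:onto}
H_1(\partial N_0;\bZ)\to H_1(N_0;\bZ)\quad\text{is surjective.}
\end{equation}
Maps of degree one pull back to finite covers. So by Theorem \ref{t:simple}, any manifold which virtually $1$-dominates $N_0$ satisfies condition (2) of Theorem \ref{t:main}.

\begin{prop}\label{p:annuli}
Let $M$ be irreducible and atoroidal, with incompressible boundary, and suppose that $M$ has a geodesic piece. Then a finite cover of $M$ has a map of degree one to $(N_0,\partial N_0)$ which sends every boundary torus to $p$.
\end{prop}
\begin{proof}
The canonical annuli cut $M$ into geodesic pieces, $I$-bundles, solid tori and thickened tori. They cut the components of $\partial M$ of genus at least two into subsurfaces, which we call {\bf patches}. In each piece, each annulus joins two patches.

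The group $\pi_1(M)$ is Kleinian, so (F1) applies. Pass to a deep regular cover, in which the annuli on solid tori are longitudinal and each thickened torus has at least three annuli. A solid torus with two annuli is an $I$-bundle, and we merge adjacent $I$-bundles. After a further deep regular cover, we may assume:
\begin{enumerate}
\item[(a)] The $I$-bundles are products and no two are adjacent. The other solid tori and thickened tori have at least three annuli. No annulus joins a patch to itself.
\item[(b)] For each geodesic piece $V$, attaching a $2$-handle along each annulus gives a simple manifold $\overline V$, in which the cocores are geodesic arcs perpendicular to the boundary.
\end{enumerate}
To obtain (b), note that $\overline V$ covers an orbifold filling of an original piece, with large cone orders. Double this orbifold along its patches, and apply Thurston's hyperbolic Dehn filling theorem and Mostow rigidity.

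For each cutting annulus $\mathfrak a$, fix a positive side and a direction across it. A {\bf block} is a finite cover of a piece which is trivial over the annuli, together with a map to $N_0$. We require this map to send patches into $\partial N_0$, to send boundary tori to $p$, and to send each annulus, through its projection to an interval, to a loop at $p$.

Let $\mathcal F$ be the abelian group generated by symbols $[\mathfrak a,g]$ with $g\in\Pi$, subject only to $[\mathfrak a,1]=0$. The {\bf charge} of a block is the sum of the elements $\pm[\mathfrak a,g]$ over its annuli. Here $g$ is the class of the loop, and the sign records the side of $\mathfrak a$ on which the block lies. A family of blocks of total charge zero can be glued into a finite cover of $M$ with a map to $(N_0,\partial N_0)$. Indeed, add copies of the pieces, mapped to $p$, until all pieces are covered with the same degree. Then for each $\mathfrak a$ and each $g$, including $g=1$, there are equally many annuli on the two sides.

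Call a block {\bf null} if the map on its patches factors through a graph. Null blocks contribute nothing to the degree. Let $\mathcal S\subset\mathcal F$ be the monoid generated by their charges. We claim that $\mathcal S=\mathcal F$.

The claim implies the proposition. Apply Theorem \ref{t:simple} to one of the manifolds $\overline V$ and to $N_0$. Homotope the map so that it sends the tori and the ends of the $2$-handles to $p$, and factors through the cocores on the $2$-handles. Removing the $2$-handles gives a block. By the claim, its charge can be canceled by null blocks. The component of the resulting cover which contains this block maps to $N_0$ with degree one.

To prove the claim, let $\mathcal G=\mathcal S\cap-\mathcal S$. This is a subgroup of $\mathcal F$. Take a cover of a piece which is trivial over the annuli, and assign an element of $\Pi$ to each patch. Map a collar of each patch along a loop determined by its element, and map everything else to $p$. This gives a null block in which an annulus running from a patch with element $g$ to one with element $g'$ has class $g^{-1}g'$.

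Let $[S,g]$ be the charge obtained from the piece containing the patch $S$ by assigning $g$ to $S$ and $1$ to the other patches. The sum of $[S,g]$ over all patches of $M$ is zero. Hence every $[S,g]$ lies in $\mathcal G$. Also $[\mathfrak a,q]\in\mathcal G$ for $q\in\pi_1(\partial N_0)$. To see this, take the piece on either side of $\mathfrak a$, map a neighborhood of one boundary circle of $\mathfrak a$ radially along $q$, and map the rest to $p$.

Now put
\[
\beta_{\mathfrak a}(g,g')=[\mathfrak a,g^{-1}g']-[\mathfrak a,g^{-1}]-[\mathfrak a,g'].
\]
In a cover of a piece, assign $g$ and $g'$ to two patches and $1$ to all others. By the last condition in (a), the charge is congruent modulo the elements $[S,g]$ and $[S,g']$ to a sum of terms $\pm\beta$. There is one term for each annulus joining the two patches, with the sign given by the side.

Suppose that the piece on a given side of $\mathfrak a$ is not an $I$-bundle. Then it has a cover, trivial over the annuli, in which two patches are joined by a lift of $\mathfrak a$ and by no other annulus. For a solid or thickened torus, the piece itself will do. For a geodesic piece $V$, apply Proposition \ref{p:comb} in $\overline V$ to the cocore corresponding to $\mathfrak a$, with $L$ larger than the length of every cocore. Attach the two ends of this arc to deep finite covers of boundary components, to form an assembly $Z$. In the cover with group $\pi_1(Z)$, the arc is the only lift of a cocore joining the two surfaces. This is because two planes of $\mathcal T$ are either joined by a lift of the arc, which is their unique common perpendicular, or are more than $L$ apart. By (F1), embed $Z$, together with all the cocores meeting it, in a finite cover of $\overline V$, and remove the $2$-handles.

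So $\pm\beta_{\mathfrak a}(g,g')\in\mathcal S$ whenever the piece on the side $\pm$ of $\mathfrak a$ is not an $I$-bundle. If this piece is an $I$-bundle, then $\mathcal S$ contains the sum of the corresponding terms over all its annuli. By (a), it also contains the negative of each of these terms, and so it contains each term. Hence every $\beta_{\mathfrak a}(g,g')$ lies in $\mathcal G$.

It follows that $g\mapsto[\mathfrak a,g]$ is a homomorphism from $\Pi$ to the abelian group $\mathcal F/\mathcal G$. It vanishes on $\pi_1(\partial N_0)$, so by (\ref{e:onto}) it is zero. Thus $\mathcal G=\mathcal F$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose (1) holds. Let $M_*$ be the irreducible piece with incompressible boundary which contains a given geodesic piece. Let $M_0\subset M_*$ be the piece of the torus decomposition containing it. Proposition \ref{p:annuli} gives a finite cover $M_0'$ and a map $M_0'\to N_0$ of degree one which sends the tori to $p$.

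The group $\pi_1(M_0')$ is separable in $\pi_1(M_*)$. To see this, cap each boundary component of $M_*$ of genus at least two with a simple manifold. Then $M_0$ lies in a hyperbolic piece of the torus decomposition of the new manifold. By (F1), $\pi_1(M_0')$ is an intersection of finite index subgroups of the group of that piece, and such subgroups are separable in the whole group (see \cite{WZ,AFW}). Hence $M_0'$ embeds in a finite cover $M_*'$ of $M_*$. Extend the map by sending the rest of $M_*'$ to $p$.

The manifold $M$ is built from $M_*$ and the other pieces by gluing along spheres and disks. So some finite cover of $M$ is built in the same way from $M_*'$ and copies of the other pieces. Since $\partial N_0$ is connected, we may homotope the map so that it sends the relevant balls and disks to $p$, and extend it by the constant $p$ once more. Thus $M$ virtually $1$-dominates $N_0$, and (2) follows. Clearly (2) implies (3).

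Suppose finally that (1) fails, and let $f\colon(M',\partial M')\to(N_0,\partial N_0)$ be a map from a finite cover of $M$. We show that $\deg f=0$. Since $\pi_2(N_0)=\pi_2(N_0,\partial N_0)=0$, the map splits along spheres and disks into maps of pairs whose degrees add up to $\deg f$. So we may assume that $M'$ is irreducible with incompressible boundary. Then $\partial M'$ is a union of spheres, tori, annuli and horizontal boundaries of $I$-bundles.

Pull back a Fuchsian representation of $\pi_1(\partial N_0)$ to $\partial M'$. Its Euler number is $\pm2\deg f$. This number is the sum of the Toledo invariants of the subsurfaces just listed. The Toledo invariant vanishes for representations with abelian image, and changes sign with the orientation \cite{BIW}.

It remains to consider the horizontal boundary $F$ of an $I$-bundle. Let $\iota$ be the orientation reversing involution of $F$ which exchanges the ends of the fibers. If $f$ kills the fundamental group of the $I$-bundle, then $F$ contributes zero. Otherwise, in the universal covers, the two ends of the $I$-bundle map to boundary planes of $\wt N_0$ which are stabilized by a common nontrivial element. These planes coincide. So $f|_F$ and $f|_F\circ\iota$ are homotopic in $\partial N_0$, and the contribution of $F$ equals its own negative. Thus $\deg f=0$, and (3) fails.
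\end{proof}

\section{An example and some questions}
In view of \cite{S2}, one might expect the answer to Question \ref{q:sun} to be that $M$ should have boundary of genus at least two and a double of positive simplicial volume. These conditions do not suffice, even for irreducible manifolds with incompressible boundary. Let $\Sigma$ be a closed surface of genus two. Remove from $\Sigma\times I$ a neighborhood of an essential simple closed curve in $\Sigma\times\{1/2\}$, and glue in the exterior of the figure-eight knot. The result satisfies both conditions but has no geodesic piece. By the proof of Theorem \ref{t:main}, none of its finite covers dominates $N_0$.

The necklace depends only on $M$, and the number of sheets in Section \ref{s:encode} is linear in the number of tetrahedra of $N$. We lose control of the degree of the cover only through the use of separability in Lemma \ref{l:realize}.

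\begin{quest}
For a fixed simple manifold $M$, can the degree of the cover in Theorem \ref{t:simple} be bounded linearly in the number of tetrahedra of $N$?
\end{quest}

Our argument relies on the flexibility of covers of surfaces, and on the vanishing of $w_2$. Neither is available in general in higher dimensions.

\begin{quest}
Does a compact hyperbolic $n$-manifold with nonempty totally geodesic boundary and virtually special fundamental group virtually dominate every compact oriented $n$-manifold with nonempty boundary?
\end{quest}

\end{document}
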